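\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{hyp}[equation]{Hypothesis}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\def\bZ{{\mathbb Z}}
\def\fm{{\mathfrak m}}
\def\fq{{\mathfrak q}}
\def\fg{{\mathfrak g}}
\def\gr{\operatorname{gr}\nolimits}
\def\Spec{\operatorname{Spec}\nolimits}
\def\Mat{\operatorname{M}\nolimits}

\begin{document}

\title[The center of a filtered deformation]
{The center of a filtered deformation in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field of characteristic $p>0$, and let $A$ be a filtered
$k$-algebra whose associated graded algebra $B$ is a finitely generated
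commutative domain. We show that $A$ need not be a finite module over its
center, or even integral over it, and that the center need not be
noetherian. There is an example of dimension two, defined over the
integers, that has these properties at every prime. Further examples
occur inside every Weyl algebra and every noncommutative enveloping
algebra. On the other hand, if $A$ satisfies a polynomial identity and $B$
is normal away from the vertex of its spectrum, then $A$ is finite over
its center. In every dimension at least two, this fails when the
nonnormal locus is allowed to be a curve.
\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be a field of characteristic $p>0$. A filtered deformation of a
finitely generated commutative graded domain $B$ is a filtered $k$-algebra
$A$ with $\gr A\cong B$. The familiar algebras of this kind are finite
modules over their centers. This is the case for enveloping algebras of
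finite dimensional Lie algebras \cite{J}, for Weyl algebras \cite{Rev},
for spherical Cherednik algebras \cite{BFG} and for iterated Hopf Ore
extensions \cite{BZ}. For such an algebra the center is the coordinate
ring of an affine variety, and only finitely many simple modules lie over
any one point of the variety.

Etingof \cite{E}, following a question in \cite{CEW}, asked whether every
filtered deformation in characteristic $p$ satisfies a polynomial
identity. Bell \cite{Bell} proved that it does when $B$ has Krull
dimension two. A finite module over a central subring satisfies a
polynomial identity, so the above examples raise a stronger form of the
question. Is every filtered deformation in characteristic $p$ a finite
module over its center?

We show that the answer is no, already in dimension two. Thus the
conclusion of Bell's theorem cannot be improved to finiteness over the
center. The example is defined over $\bZ$, its associated graded ring is
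Cohen--Macaulay, and over every field of positive characteristic its
center is the nonnoetherian ring $k+uk[u,v]$. In particular, it does not
help to take $p$ large. Nor is the example an isolated one. Over an
algebraically closed field, every noncommutative filtered deformation of
dimension at least two that has a central system of parameters contains
another filtered deformation that is not integral over its center. The
two associated graded rings agree away from a curve. We complement this by
proving that a filtered deformation with a polynomial identity is finite
over its center whenever the nonnormal locus of $B$ has dimension at most
zero.

We should be plain about the limits of these results. All of our examples
satisfy a polynomial identity, so we do not decide Etingof's question as
he stated it. We decide only the stronger form, which we have not seen
stated as a conjecture. The examples do show that Etingof's question
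cannot be answered in general by lifting a system of parameters of $B$ to
the center of $A$.

Two earlier ideas enter the construction. Noetherian PI rings that are not
finite over their centers have long been built as pullbacks along a
conductor, using two large subrings whose intersection is small; see
\cite{Sch}, \cite{Sar} and \cite[Chapter 13]{MR}. Our contribution is to
do this with an associated graded ring that is a finitely generated
commutative domain. The use of ramification indices to prove that two
polynomials have no common composite is also known; see \cite{BM} and
\cite{BWZ}. The positive result is a graded refinement of the standard
argument that a maximal order is equal to its trace ring.

Section 2 fixes notation and states the facts about polynomial identities
that we need. Section 3 contains the example of dimension two, and Section
4 the general construction. The positive result is in Section 5. The
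examples in Section 6 show that its normality assumption cannot be
replaced by either one of Serre's conditions.

\section{Background}
As a general reference for filtered rings and polynomial identities we use
\cite{MR}. The center of a ring $R$ is denoted $Z(R)$, and ideals are
two-sided. An element is integral over a central subring if it satisfies a
monic polynomial with coefficients in that subring.

\begin{defi} \label{def:fd}
A filtered deformation is a $k$-algebra $A$ with subspaces
\[
k=F_0A\subseteq F_1A\subseteq F_2A\subseteq\cdots
\]
whose union is $A$, such that $F_iA\cdot F_jA\subseteq F_{i+j}A$ and such
that $\gr A=\bigoplus_i F_iA/F_{i-1}A$ is a finitely generated commutative
domain. Its dimension is the Krull dimension of $\gr A$.
\end{defi}

For $a\neq0$, let $\deg a$ be the least $i$ with $a\in F_iA$, and let the
symbol $\sigma(a)$ be the class of $a$ in $F_iA/F_{i-1}A$. Since $\gr A$
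is a domain, $\sigma(ab)=\sigma(a)\sigma(b)$. Hence $A$ is a domain. It is
also finitely generated and noetherian, because $\gr A$ is. Subalgebras
and ideals are always given the induced filtration, so that their
associated graded spaces are spanned by the symbols of their nonzero
elements.

\begin{lemma} \label{lem:sub}
Let $U$ be a filtered deformation and $A$ a subalgebra of $U$.
\begin{enumerate}
\item If $\gr A$ contains a homogeneous system of parameters of $\gr U$,
then $A$ is a filtered deformation of the same dimension as $U$, and
$\gr U$ is a finite module over $\gr A$.
\item If $A$ contains a nonzero ideal $I$ of $U$, then
$Z(A)=A\cap Z(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The parameters generate a polynomial ring over which $\gr U$ is a finite
module. So the submodule $\gr A$ is finite over that ring as well, and (1)
follows.

For (2), let $c\in Z(A)$ and $u\in U$, and choose $b\neq 0$ in $I$. Both
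$b$ and $ub$ are in $A$, so that $cub=ubc=ucb$. As $U$ is a domain,
$cu=uc$. The other inclusion is clear.
\end{proof}

The next theorem collects the standard facts that we use. They are
Posner's Theorem, a consequence of the Artin--Procesi Theorem, and the
basic properties of the trace ring.

\begin{thm} \label{thm:pi} \cite[Sections 13.6, 13.7 and 13.9]{MR}
Let $R$ be a finitely generated $k$-algebra that is a domain and satisfies
a polynomial identity. Let $Z=Z(R)$.
\begin{enumerate}
\item The ring $Q$ obtained from $R$ by inverting the nonzero elements of
$Z$ is a division algebra. It has finite dimension $m^2$ over its center,
which is the field of fractions of $Z$.
\item For some nonzero $c\in Z$, the ring $R[c^{-1}]$ is an Azumaya
algebra of rank $m^2$ over $Z[c^{-1}]$.
\item There is a ring $T$ with $R\subseteq T\subseteq Q$ such that $Z(T)$
is a finitely generated $k$-algebra, $T$ is a finite $Z(T)$-module, and
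$R$ contains a nonzero ideal of $T$.
\end{enumerate}
\end{thm}

\section{Dimension two}
In this section $k$ is any field of characteristic $p>0$. Let
\[
U=k\langle x,y\rangle/(yx-xy-x)
\]
be the enveloping algebra of the nonabelian Lie algebra of dimension two,
filtered with $x$ and $y$ in degree one. The monomials $x^iy^j$ form a
basis, and $\gr U=k[X,Y]$ where $X=\sigma(x)$ and $Y=\sigma(y)$. For any
polynomial $g$ we have that $g(y)x=xg(y+1)$. Thus $xU$ is an ideal and
$U=k[y]\oplus xU$.

An element $\sum_i x^ig_i(y)$ commutes with $y$ exactly when $g_i=0$ for
all $i$ prime to $p$. It commutes with $x$ exactly when $g_i(y+1)=g_i(y)$
for all $i$. Consequently,
\begin{equation} \label{eq:center}
Z(U)=k[u,v],\qquad\text{where } u=x^p \text{ and } v=y^p-y.
\end{equation}
In particular, $U$ is a free module of rank $p^2$ over its center.

Now fix an integer $d\geq3$, and set
\[
f=y^{d-1}(y-1),\qquad A=k[f]\oplus xU.
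\]
Because $xU$ is an ideal, $A$ is a subalgebra of $U$. The polynomial $f$
is chosen to vanish to different orders at two points that differ by one.

\begin{lemma} \label{lem:ram}
We have that $k[f]\cap k[y^p-y]=k$.
\end{lemma}

\begin{proof}
Suppose that $h=g(f)$ is a nonconstant element of the intersection. After
subtracting a scalar, we may assume that $g$ vanishes at $0$, say to order
$r\geq1$. Then $h$ vanishes to order $r(d-1)$ at $y=0$ and to order $r$ at
$y=1$. However, $h(y+1)=h(y)$, so the two orders are equal. This
contradicts $d\geq3$.
\end{proof}

\begin{thm} \label{thm:two}
The algebra $A$ is a filtered deformation of the two-dimensional
Cohen--Macaulay domain
\[
B=k[Y^d]\oplus Xk[X,Y].
\]
It satisfies a polynomial identity, and its center is
\[
Z(A)=k\oplus uk[u,v].
\]
The center is not noetherian, and the element $f$ is not integral over it.
In particular, $A$ is not a finite module over $Z(A)$.
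\end{thm}

\begin{proof}
The elements $f^j$ for $j\geq0$, together with the $x^iy^j$ for $i\geq1$
and $j\geq0$, form a basis of $A$. Their symbols are the distinct
monomials $Y^{dj}$ and $X^iY^j$. Hence $\gr A=B$. The ring $B$ is a free
module over $k[X,Y^d]$ with basis
\[
1,\ XY,\ XY^2,\ \dots,\ XY^{d-1}.
\]
So it is a finitely generated Cohen--Macaulay domain of dimension two. The
algebra $U$ is finite over its center, and therefore it and its subalgebra
$A$ satisfy a polynomial identity.

By Lemma \ref{lem:sub} and (\ref{eq:center}),
\[
Z(A)=A\cap k[u,v]=(k[f]\cap k[v])\oplus uk[u,v].
\]
The first summand is $k$, by Lemma \ref{lem:ram}. For the maximal ideal
$\fm=uk[u,v]$ of $Z(A)$ we have that $\fm^2=u^2k[u,v]$. Thus $\fm/\fm^2$
has infinite dimension, and $\fm$ is not finitely generated.

The quotient map $A\to A/xU\cong k[f]$ takes $Z(A)$ onto $k$. An equation
of integral dependence for $f$ over $Z(A)$ would therefore make $f$
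algebraic over $k$, which it is not. Likewise, if $A$ were finite over
$Z(A)$, then $k[f]$ would be finite over $k$.
\end{proof}

\begin{rem} \label{rem:integers}
The same definitions give a filtered ring $A_{\bZ}=\bZ[f]\oplus xU_{\bZ}$.
The basis in the proof is a $\bZ$-basis compatible with the filtration,
and $\gr A_{\bZ}=\bZ[Y^d]\oplus X\bZ[X,Y]$. Hence $A\cong k\otimes
A_{\bZ}$ as filtered algebras. So a single filtered deformation in
characteristic zero has a reduction with the properties in Theorem
\ref{thm:two} at every prime.
\end{rem}

\section{The general case}
We show next that little about the algebra $U$ of the last section is
essential. The following assumptions are in force for the whole section.

\begin{hyp} \label{hyp}
The field $k$ is algebraically closed, and $U$ is a noncommutative
filtered deformation of dimension $n\geq2$. There are central elements
$z_1,\dots,z_n$ of positive degree whose symbols are a homogeneous system
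of parameters of $\gr U$.
\end{hyp}

The Weyl algebras satisfy the hypothesis, with the $p$th powers of the
standard generators as the $z_i$. So does the enveloping algebra of any
nonabelian finite dimensional Lie algebra, since some monic $p$-polynomial
in each basis element is central \cite{J}.

Let $Z=Z(U)$ and $P=k[z_1,\dots,z_n]$. The symbols of the $z_i$ are
algebraically independent, so $P$ is a polynomial ring. By lifting
homogeneous generators of $\gr U$ over $\gr P$, we see that $U$ is a
finite $P$-module. Hence so is $Z$, and Theorem \ref{thm:pi} applies to
$U$. Note that subtracting scalars from the $z_i$ does not change their
symbols.

\begin{prop} \label{prop:arc}
After subtracting suitable scalars from $z_1,\dots,z_n$, there is a
homomorphism of $k$-algebras
\[
\rho:U\longrightarrow\Mat_m(k[[t]]),\qquad m\geq2,
\]
with the following properties.
\begin{enumerate}
\item The reduction of $\rho$ modulo $t$ maps $U$ onto $\Mat_m(k)$.
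\item The image of $Z$ consists of scalar matrices.
\item We have that $\rho(z_i)=0$ for $i\geq2$, while $\rho(z_1)$ is a
nonzero scalar $\pi\in tk[[t]]$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $m$ and $c$ be as in Theorem \ref{thm:pi}. Then $m\geq2$ because $U$
is not commutative. Choose a maximal ideal $\fm$ of the finitely generated
domain $Z$ with $c\notin\fm$. Then $Z/\fm=k$, and we may assume that every
$z_i$ is in $\fm$.

The domain $Z$ is integral over the normal domain $P$. By the Going Down
Theorem, there is a prime ideal $\fq\subseteq\fm$ with
$\fq\cap P=(z_2,\dots,z_n)$. Thus $Z/\fq$ is a domain that is finite over
its polynomial subring $k[z_1]$. The completion of its normalization at a
maximal ideal lying over $\fm$ is isomorphic to $k[[t]]$. This gives a
homomorphism $\varphi:Z\to k[[t]]$ with kernel $\fq$ and with
$\varphi^{-1}(tk[[t]])=\fm$.

Since $\varphi(c)$ is a unit, $U\otimes_Z k[[t]]$ is an Azumaya algebra of
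rank $m^2$ over $k[[t]]$. An Azumaya algebra over a complete local ring
with algebraically closed residue field is a matrix algebra. Let $\rho$ be
the composition
\[
U\longrightarrow U\otimes_Z k[[t]]\cong\Mat_m(k[[t]]).
\]
Its reduction modulo $t$ is the surjection $U\to U/\fm U$, and its
restriction to $Z$ is $\varphi$. The three properties follow.
\end{proof}

Choose $e\in U$ such that $\rho(e)$ is congruent modulo $t$ to the matrix
unit $E_{11}$. Let $N\geq2$ be large enough that $(N-1)\deg z_1>\deg e$,
and set
\begin{equation} \label{eq:a}
a=z_1e+z_1^N.
\end{equation}
The second term determines the symbol, $\sigma(a)=\sigma(z_1)^N$. The
first term determines the lowest order part of $\rho(a)$. So $a$ has the
symbol of a central element, while the next lemma shows that no
nonconstant polynomial in $a$ is central.

\begin{lemma} \label{lem:nonscalar}
If $g$ is a nonconstant polynomial over $k$, then $g(\rho(a))$ is not a
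scalar matrix. In particular, $\rho(a)$ is transcendental over $k$.
\end{lemma}

\begin{proof}
We may assume that $g(0)=0$. Let $r\geq1$ be the least exponent that
occurs in $g$, and let $\lambda\neq0$ be its coefficient. We have that
$\rho(a)=\pi M$, where $M=\rho(e)+\pi^{N-1}$ is congruent to $E_{11}$
modulo $t$. Hence
\[
g(\rho(a))=\pi^r(\lambda M^r+\pi M')
\]
for some $M'\in\Mat_m(k[[t]])$. The matrix in parentheses reduces to
$\lambda E_{11}$, which is not scalar because $m\geq2$. So that matrix is
not scalar, and neither is its product with the nonzero element $\pi^r$.
\end{proof}

\begin{thm} \label{thm:general}
Assume that Hypothesis \ref{hyp} holds. With the above choices, let
\[
I=z_2U+\dots+z_nU \qquad\text{and}\qquad A=k[a]+I.
\]
\begin{enumerate}
\item The algebra $A$ is a filtered deformation of dimension $n$, and it
satisfies a polynomial identity.
\item The morphism $\Spec\gr U\to\Spec\gr A$ is finite, and it is an
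isomorphism over the complement of a closed subset of dimension one.
\item The element $a$ is not integral over $Z(A)$, and $A$ is not a finite
$Z(A)$-module.
\item The ring $Z(A)$ is not noetherian.
\end{enumerate}
\end{thm}

\begin{proof}
As $n\geq2$, $I$ is a nonzero ideal of $U$, and $A$ is a subalgebra. The
ring $\gr A$ contains the system of parameters
\[
\sigma(z_1)^N,\ \sigma(z_2),\ \dots,\ \sigma(z_n).
\]
So Lemma \ref{lem:sub} shows that $A$ is a filtered deformation of
dimension $n$ and that the morphism in (2) is finite. The polynomial
identity is inherited from $U$.

For $i\geq2$, the algebra $A$ contains $z_iU$, and so $\gr A$ contains
$\sigma(z_i)\gr U$. Hence the two graded rings become equal when
$\sigma(z_i)$ is inverted. The common zeros of
$\sigma(z_2),\dots,\sigma(z_n)$ form a closed set of dimension one,
because these elements are $n-1$ members of a system of parameters. This
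proves (2).

Now $\rho(I)=0$, so that $\rho(A)=k[\rho(a)]$. By Lemma \ref{lem:sub},
$Z(A)\subseteq Z$, and hence $\rho(Z(A))$ consists of scalar matrices in
$k[\rho(a)]$. Lemma \ref{lem:nonscalar} implies that $\rho(Z(A))=k$. Since
$\rho(a)$ is transcendental over $k$, (3) follows.

Finally, $z_2Z$ is contained in $A\cap Z=Z(A)$. It is an ideal of $Z(A)$
that is isomorphic to $Z$ as a module. If $Z(A)$ were noetherian, then $Z$
would be a finite $Z(A)$-module. The same would then be true of $U$ and of
its submodule $A$, contrary to (3).
\end{proof}

\section{Finite generation}
If $\gr U$ is normal, then the ring $\gr A$ in Theorem \ref{thm:general}
is normal away from a curve. We show here that, for algebras with a
polynomial identity, the curve cannot be shrunk to a point. In this
section $k$ is an arbitrary field unless otherwise stated.

Let $\overline{B}$ be the normalization of $B=\gr A$. It is a finite
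$B$-module, and the nonnormal locus of $B$ is the support of
$\overline{B}/B$. Thus $B$ is normal away from the vertex of $\Spec B$ if
and only if $\overline{B}/B$ has finite dimension over $k$.

\begin{thm} \label{thm:finite}
Let $A$ be a filtered deformation of $B$ that satisfies a polynomial
identity. If $\overline{B}/B$ is finite dimensional, then $Z(A)$ is a
finitely generated $k$-algebra and $A$ is a finite $Z(A)$-module.
\end{thm}

\begin{proof}
Let $A\subseteq T\subseteq Q$ be as in Theorem \ref{thm:pi}, and let $I$
be a nonzero ideal of $T$ contained in $A$. The main step is to show that
$T/A$ is finite dimensional.

Every nonzero element of $Q$ has the form $bz^{-1}$ with $b\in A$ and
$z\in Z(A)$. Define
\[
\deg(bz^{-1})=\deg b-\deg z,\qquad \sigma(bz^{-1})=\sigma(b)/\sigma(z).
\]
These are well defined because the symbol is multiplicative on $A$. Any
two elements of $Q$ have a common central denominator. It follows that the
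degree defines a $\bZ$-filtration of $Q$, and that the symbol embeds
$\gr Q$ in the graded ring obtained from $B$ by inverting all nonzero
homogeneous elements. We give $T$ the induced filtration.

Let $s\neq0$ be in $T$. Then $sI\subseteq I$, and so
$\sigma(s)\gr I\subseteq\gr I$. Here $\gr I$ is a nonzero ideal of the
noetherian domain $B$. Hence $\sigma(s)$ is integral over $B$. In
addition, $\deg s\geq0$. For otherwise, in an integral equation
\[
\sigma(s)^r+b_1\sigma(s)^{r-1}+\dots+b_r=0,
\]
the component of degree $r\deg s$ would say that $\sigma(s)^r=0$. Thus
$F_{-1}T=0$ and $B\subseteq\gr T\subseteq\overline{B}$. Since
$F_iA=A\cap F_iT$, we have for every $i$ that
\[
\dim_k F_iT/F_iA=\sum_{j=0}^{i}\dim_k (\gr T)_j/B_j
\leq\dim_k\overline{B}/B.
\]
So $T/A$ is finite dimensional, as claimed.

Let $C=Z(T)$. The elements of $Z(A)$ are central in $Q$, so that
$Z(A)=A\cap C$. Hence $C/Z(A)$ embeds in $T/A$ and is finite dimensional.
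In particular, the finitely generated algebra $C$ is a finite module over
$Z(A)$. By the Artin--Tate Lemma, $Z(A)$ is a finitely generated algebra.
As $T$ is finite over $C$, it is a noetherian $Z(A)$-module, and its
submodule $A$ is finitely generated.
\end{proof}

In low dimensions the assumption of a polynomial identity can be dropped.

\begin{cor} \label{cor:low}
Let $k$ be algebraically closed of characteristic $p>0$, and let $A$ be a
filtered deformation of $B$. Then $A$ is finite over its center if $B$ has
dimension at most one, or if $B$ has dimension two and is normal away from
the vertex.
\end{cor}

\begin{proof}
In dimension zero, $A=k$. In dimension one, $A$ is a finitely generated
prime algebra of Gelfand--Kirillov dimension one, and every such algebra
is finite over its center \cite{SW}. In dimension two, Bell's theorem
\cite{Bell} says that $A$ satisfies a polynomial identity, and Theorem
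\ref{thm:finite} applies.
\end{proof}

In particular, the example in Theorem \ref{thm:two} has the least possible
dimension.

\section{Examples}
We finish with some examples that illustrate the construction and the
limits of Theorem \ref{thm:finite}. Assume that $k$ is algebraically
closed of characteristic $p>0$.

First let $W=k\langle x,\partial\rangle/(\partial x-x\partial-1)$ be the
Weyl algebra, with $x$ and $\partial$ in degree one. Take $z_1=x^p$ and
$z_2=\partial^p$. The algebra acts on $k[[x]]$, which is a free module
over $k[[t]]$ for $t=x^p$, with basis $1,x,\dots,x^{p-1}$. This action is
a homomorphism $\rho$ as in Proposition \ref{prop:arc}. The element
$e=1-(x\partial)^{p-1}$ acts as $E_{11}$ and has degree $2p-2$, so we may
take $N=3$. Thus
\[
A=k\bigl[\,x^{3p}+x^p-x^p(x\partial)^{p-1}\bigr]+\partial^pW
\]
is a filtered deformation that is not integral over its center. Here
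$\rho(a)$ is the diagonal matrix with entries $t+t^3,t^3,\dots,t^3$. Its
eigenvalues vanish to different orders, just as $f$ did in Lemma
\ref{lem:ram}.

Next let $U$ be the enveloping algebra of a nonabelian Lie algebra $\fg$
of dimension $n\geq2$. Then $\gr U$ is a polynomial ring. So for the
algebra $A$ of Theorem \ref{thm:general}, the ring $\gr A$ is regular away
from a curve. By Theorem \ref{thm:finite}, its nonnormal locus has
dimension exactly one. If $n\geq3$, then $\gr A$ satisfies Serre's
condition $(R_1)$, and even $(R_{n-2})$.

For the other condition of Serre, let $A$ and $B$ be as in Theorem
\ref{thm:two} and adjoin $n-2$ central variables of degree one. The result
is a filtered deformation of a polynomial ring over $B$, which is
Cohen--Macaulay of dimension $n$. Its center is a polynomial ring over
$Z(A)$, and it is not finite over that center. Hence neither $(R_1)$ nor
$(S_2)$ can replace the normality assumption in Theorem \ref{thm:finite}.

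Frobenius splitting is not enough either. The ring $B$ is the algebra of
the monoid
\[
\Gamma=\{(i,j)\in\bZ_{\geq0}^2 \mid i\geq1 \text{ or } d \text{ divides } j\}.
\]
If $d$ is prime to $p$, then $\Gamma\cap p\bZ^2=p\Gamma$. So the
projection onto the monomials with exponents in $p\bZ^2$ splits the
inclusion of $B^p$ in $B$.

\begin{rem} \label{rem:simple}
The failure is visible in the simple modules. For the algebra $A$ of
Theorem \ref{thm:two} and for $\lambda\in k$, let $k_\lambda$ be the
one-dimensional module on which $xU$ acts as zero and $f$ acts as
$\lambda$. These modules are pairwise nonisomorphic, yet all of them are
annihilated by the maximal ideal $uk[u,v]$ of $Z(A)$. So infinitely many
simple $A$-modules have the same central character.
\end{rem}

\begin{thebibliography}{BWZ}

\bibitem[BWZ]{BWZ} R. M. Beals, J. L. Wetherell and M. E. Zieve,
\emph{Polynomials with a common composite}, Israel J. Math. \textbf{174}
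(2009).

\bibitem[Be]{Bell} J. P. Bell, \emph{Filtered deformations of commutative
algebras of Krull dimension two}, Math. Z. (2023).

\bibitem[BFG]{BFG} R. Bezrukavnikov, M. Finkelberg and V. Ginzburg,
\emph{Cherednik algebras and Hilbert schemes in characteristic $p$}, with
an appendix by P. Etingof, Represent. Theory \textbf{10} (2006).

\bibitem[BM]{BM} A. Bremner and P. Morton, \emph{Polynomial relations in
characteristic $p$}, Quart. J. Math. Oxford (2) \textbf{29} (1978).

\bibitem[BZ]{BZ} K. A. Brown and J. J. Zhang, \emph{Iterated Hopf Ore
extensions in positive characteristic}, J. Noncommut. Geom. \textbf{16}
(2022).

\bibitem[CEW]{CEW} J. Cuadra, P. Etingof and C. Walton, \emph{Semisimple
Hopf actions on Weyl algebras}, Adv. Math. \textbf{282} (2015).

\bibitem[E]{E} P. Etingof, \emph{A PI degree theorem for quantum
deformations}, J. Algebra \textbf{466} (2016).

\bibitem[J]{J} N. Jacobson, \emph{A note on Lie algebras of characteristic
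$p$}, Amer. J. Math. \textbf{74} (1952).

\bibitem[MR]{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative
Noetherian Rings}, revised edition, Graduate Studies in Mathematics
\textbf{30}, Amer. Math. Soc., 2001.

\bibitem[R]{Rev} P. Revoy, \emph{Alg\`ebres de Weyl en caract\'eristique
$p$}, C. R. Acad. Sci. Paris S\'er. A--B \textbf{276} (1973).

\bibitem[Sa]{Sar} J. J. Sarraill\'e, \emph{Module finiteness of
low-dimensional PI rings}, Pacific J. Math. \textbf{102} (1982).

\bibitem[Sc]{Sch} W. Schelter, \emph{Integral extensions of rings
satisfying a polynomial identity}, J. Algebra \textbf{40} (1976).

\bibitem[SW]{SW} L. W. Small and R. B. Warfield, Jr., \emph{Prime affine
algebras of Gelfand--Kirillov dimension one}, J. Algebra \textbf{91}
(1984).

\end{thebibliography}

\end{document}
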